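# Sharp energy decay at every rate for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolese characterized the Leray solutions in $\mathbb R^3$ with $\|u(t)\|_2\simeq t^{-\sigma}$ for $0<\sigma<5/4$. We extend the characterization to every $\sigma>0$, in dimensions $2$, $3$ and $4$, with no smallness or localization assumption. The initial datum is replaced by a renormalized datum that does not depend on $\sigma$. We show that a renormalization is necessary, by determining all possible pairs of linear and nonlinear decay exponents. We also remove every assumption on the rate: each Leray solution is asymptotic, in relative $L^2$ norm, to a heat flow, and each divergence-free heat flow arises in this way. This determines all possible decay profiles of the energy.

## 1. Introduction

Let $n\in\{2,3,4\}$ and $\sigma_*=(n+2)/4$. Let $H$ be the space of divergence-free fields in $L^2(\mathbb R^n)$, with norm $\|\cdot\|$, and let $V=H\cap H^1$. We write $A=-\Delta$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The Leray projector is $\mathbb P$, with symbol $\mathbb P(\xi)$, and $B(g,h)=\mathbb P(g\cdot\nabla h)$.

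A *Leray solution* is a weak solution $u\in C_w([0,\infty);H)$, with $\nabla u\in L^2_tL^2_x$, of
$$u'+Au+B(u,u)=0,\qquad u(0)=u_0\in H,\tag{NS}$$
that satisfies $\|u(t)\|^2+2\int_s^t\|\nabla u\|^2\le\|u(s)\|^2$ for $s=0$, for almost every $s>0$, and for all $t\ge s$. For functions of time, $\lesssim$, $\simeq$ and $o(\cdot)$ refer to $t\to\infty$, and $\sim$ means that the ratio tends to $1$.

### 1.1. Known results

For $\sigma>0$, let $\mathcal D_\sigma$ be the set of $f\in H$ such that
$$0<\liminf_{\rho\to0}\rho^{-4\sigma}\int_{|\xi|\le\rho}|\hat f|^2\le\limsup_{\rho\to0}\rho^{-4\sigma}\int_{|\xi|\le\rho}|\hat f|^2<\infty .$$
Refining the decay characters of Bjorland and Schonbek [2], Brandolese [5] identified $\mathcal D_\sigma$ with $H\cap\dot{\mathcal A}^{-2\sigma}_{2,\infty}$, where $\dot{\mathcal A}^{-2\sigma}_{2,\infty}$ is an explicit subset of the Besov space $\dot B^{-2\sigma}_{2,\infty}$. He proved
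$$\|e^{-tA}f\|\simeq t^{-\sigma}\iff f\in\mathcal D_\sigma\qquad(\sigma>0).\tag{1.1}$$
Finiteness of the upper limit alone gives the upper bound. His main theorem [5, Theorem 5.1] states, for $n=3$, that every Leray solution satisfies
$$\|u(t)\|\simeq t^{-\sigma}\iff u_0\in\mathcal D_\sigma\qquad(0<\sigma<\sigma_*).\tag{1.2}$$
The proof uses Wiegner's theorem [21] and its converse, due to Skalák [20].

Brandolese, Perusato and Zingano [9] extended (1.2) to other dimensions, again for $\sigma<\sigma_*$. Brandolese, Pageard and Perusato [8] compared $u$ with $e^{-tA}u_0$ in dimension two for non-algebraic rates $\Phi$. Their hypothesis $t^{-1}\int_0^t\Phi\lesssim\Phi(t)$ forces $\Phi$ to decay more slowly than $t^{-\sigma_*}$.

At and beyond $\sigma_*$, the results known to us need more structure.

- Miyakawa and Schonbek [17] characterized the rate $t^{-\sigma_*}$ when $\int(1+|x|)|u_0|<\infty$. See [13, 6] for the associated asymptotic profile.
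- Gallay and Wayne [14] described faster decay by invariant manifolds in spaces of localized vorticities.
- Fast decay has also been produced by symmetry [4] and by external forces [6, 7].

For general Leray solutions, Skalák [19] proved that the energy concentrates in frequency. When the Stokes operator has discrete spectrum, there is the linearization theory of Foias and Saut [12]; see also [15].

### 1.2. New results

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. For a parameter $L\ge1$, define the *renormalized datum* of a Leray solution by
$$u^\sharp=u_0-\int_0^\infty K_sB(u,u)(s)\,ds,\qquad K_s=e^{sA}\chi\big((L+s)A\big).\tag{1.3}$$

Call $\phi:[0,\infty)\to(0,\infty)$ *doubling* if it is nonincreasing and $\phi(t)\le C\phi(2t)$ for all $t$. Let $\mathcal R\subset V$ be the set of data with a global strong solution, defined precisely in Section 2. It contains a ball about $0$, and it equals $V$ if $n=2$.

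**Theorem 1 (all exponents).**

(a) For every Leray solution and every $L\ge1$, the integral (1.3) converges absolutely in $H$. For every doubling $\phi$, the bounds $\|u(t)\|\lesssim\phi(t)$ and $\|e^{-tA}u^\sharp\|\lesssim\phi(t)$ are equivalent, and they imply $\|u(t)-e^{-tA}u^\sharp\|=o(\phi(t))$. In particular,
$$\|u(t)\|\simeq t^{-\sigma}\iff u^\sharp\in\mathcal D_\sigma\qquad\text{for every }\sigma>0.\tag{1.4}$$

(b) The set $\mathcal R$ is open in $V$, and $\mathcal S_L:u_0\mapsto u^\sharp$ is real-analytic from $\mathcal R$ to $V$. For each $\bar u_0\in\mathcal R$ and all large $L$, it is an analytic diffeomorphism from a neighbourhood of $\bar u_0$ onto an open subset of $V$.

Thus, near any datum in $\mathcal R$, a single analytic change of variables identifies the data of sharp rate $t^{-\sigma}$ with $\mathcal D_\sigma$, for all $\sigma$ at once. In particular, these data are dense in $\mathcal R$ for each $\sigma>0$.

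For $\sigma<\sigma_*$, (1.4) reduces to (1.2); see Section 3.3. At $\sigma=\sigma_*$ it gives the criterion of [17] without the moment assumption.

**Corollary 1.** A Leray solution satisfies $\|u(t)\|\simeq t^{-\sigma_*}$ if and only if
$$\limsup_{\rho\to0}\rho^{-n-2}\int_{|\xi|\le\rho}|\hat u_0|^2<\infty\quad\text{and}\quad\liminf_{\rho\to0}\rho^{-n-2}\int_{|\xi|\le\rho}|\hat u_0-i\mathbb P(\xi)M\xi|^2>0 .$$
Here $M=\int_0^\infty\!\int u\otimes u\,dx\,dt$, which is finite under the first condition.

The next theorem assumes nothing about the rate.

**Theorem 2 (all solutions).**

(a) For every Leray solution $u$ there is $f\in H$ such that
$$\|u(t)-e^{-tA}f\|=o(\|u(t)\|).\tag{1.5}$$
If $u$ vanishes for large $t$, this is understood with $f=0$.

(b) For every $f\in H\setminus\{0\}$ and every $\varepsilon>0$ there is $u_0\in\mathcal R$, with $\|u_0\|_V<\varepsilon$ and $\hat u_0$ compactly supported, whose solution satisfies (1.5).

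**Corollary 2 (all decay profiles).** Let $\Phi$ be a positive function. There is a Leray solution with $\|u(t)\|^2\sim\Phi(t)$ if and only if
$$\Phi(t)\sim\int_0^\infty e^{-2t\lambda}g(\lambda)\,d\lambda\quad\text{for some nonzero }g\in L^1(0,\infty),\ g\ge0 .$$

For example, $(\log t)^{-\gamma}$, $t^{-\gamma}$, $e^{-t^\theta}$ and $t^{-\gamma}e^{-at}$ all occur, for $\gamma,a>0$ and $0<\theta<1$. On the other hand, no Leray solution satisfies $\|u(t)\|\simeq e^{-at}$.

The datum $u^\sharp$ is defined through the solution, and outside $\mathcal R$ we do not claim that $u_0$ determines it. The last theorem shows that, for $\sigma\ge\sigma_*$, no criterion involving only $\hat u_0$ near $\xi=0$ can exist.

**Theorem 3 (all pairs of exponents).** Let $\sigma,\tau>0$. There is a Leray solution with
$$\|e^{-tA}u_0\|\simeq t^{-\tau}\quad\text{and}\quad\|u(t)\|\simeq t^{-\sigma}$$
if and only if $\sigma=\tau$ or $\min(\sigma,\tau)\ge\sigma_*$. Moreover, for every $\sigma\ge\sigma_*$ there is $u_0\in\mathcal R$ with $\hat u_0=0$ near the origin and $\|u(t)\|\simeq t^{-\sigma}$.

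A remark after Theorem 5.1 in the arXiv version of [5] asserts that the implication "$\Leftarrow$" in (1.2) persists at $\sigma=5/4$. The case $\tau=\sigma_*<\sigma$ of Theorem 3 shows that this fails for general $L^2$ data. Compare the discussion of the strong stable manifold in [14].

**Methods.** We use the Dirichlet quotient and logarithmic convexity, as in [1, 12], and an integral of Lyapunov–Perron type. Since $A$ has no spectral gap, we cut its spectrum at a level that moves with time. In Theorem 2 this level is essentially the Dirichlet quotient itself. For Theorem 3 we prescribe a low-frequency stress by high-frequency oscillations. That idea comes from convex integration [11] and from [3, 10].

**Standard facts.** Besides (1.1), we use the following.

- (Wiegner [21].) Every Leray solution satisfies $\|u(t)\|\to0$. If $0<\sigma\le\sigma_*$ and $\|e^{-tA}u_0\|\lesssim t^{-\sigma}$, then $\|u(t)\|\lesssim t^{-\sigma}$.
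- (Weak–strong uniqueness [18].) If a solution belongs to $L^\infty_tH^1\cap L^2_tH^2$ locally in time, then every Leray solution with the same datum coincides with it.
- (See [16].) Leray solutions satisfy Duhamel's formula. The kernel $O_t$ of $e^{-tA}\mathbb P\operatorname{div}$ satisfies $|O_t(x)|\le C(|x|+\sqrt t)^{-n-1}$.

## 2. Leray solutions at large times

Put $[g]=\|g\|_\infty+\|\nabla g\|_{H^1}$. Since $H^1\subset L^4$ for $n\le4$,
$$\|B(g,h)\|\le\|g\|_\infty\|\nabla h\|,\qquad\|B(g,h)\|_V\le C[g][h].\tag{2.1}$$
For divergence-free $g$ we have $|\widehat{B(g,h)}(\xi)|\le|\xi|\,\|g\|\|h\|$. Hence, for a Fourier multiplier $\mu$,
$$\|\mu(D)B(g,h)\|\le C\big\||\xi|\mu\big\|_{L^2}\|g\|\|h\|.\tag{2.2}$$

We also need
$$\int_0^\infty[e^{-tA}g]^2dt\le C\|g\|_V^2.\tag{2.3}$$
The gradient part is the energy identity. For the other part, the arithmetic–geometric mean inequality and symmetry give
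$$\int_0^\infty\|e^{-tA}g\|_\infty^2dt\le C\iint\frac{|\hat g(\xi)||\hat g(\eta)|}{|\xi|^2+|\eta|^2}\le C\iint\frac{|\hat g(\xi)|^2(|\xi|/|\eta|)^{n-1}}{|\xi|^2+|\eta|^2}=C'\int|\xi|^{n-2}|\hat g|^2 .$$

For an interval $I=[t_0,t_1)$, let $E(I)$ be the space of $u\in C(I;V)$ with
$$\|u\|_{E(I)}=\sup_I\|u\|_V+\big\|[u]\big\|_{L^2(I)}<\infty .$$
Write $E=E([0,\infty))$. By (2.3) and Minkowski's inequality, the operator
$$\mathcal JF(t)=\int_{t_0}^te^{-(t-s)A}F(s)\,ds$$
maps $L^1(I;V)$ to $E(I)$, with a bound independent of $I$.

We define $\mathcal R$ as the set of $u_0\in V$ for which $u=e^{-tA}u_0-\mathcal JB(u,u)$ has a solution in $E$. By (2.1) and contraction, there is $\varepsilon_0>0$ such that
$$\|u_0\|_V\le\varepsilon_0\quad\Longrightarrow\quad u_0\in\mathcal R\ \text{ and }\ \|u\|_E\le C\|u_0\|_V.\tag{2.4}$$
A solution in $E$ belongs locally in time to $L^2_tH^2\cap H^1_tL^2$. It therefore satisfies the energy equality and is the unique Leray solution with its datum.

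The following elementary fact will be used twice. If $\psi\ge0$ and $z>0$ on $[t_0,t_1)$, then
$$\int_t^{t_1}\psi\le C_0z(t)^2\ \text{ for all }t\in[t_0,t_1)\quad\Longrightarrow\quad\int_{t_0}^{t_1}\frac\psi z\le2C_0z(t_0).\tag{2.5}$$
To see this, put $m(t)=\int_t^{t_1}\psi$ and integrate $\psi/z\le-C_0^{1/2}m'm^{-1/2}$ over $\{m>0\}$.

**Lemma 1.** Let $u$ be a Leray solution and $y(t)=\|u(t)\|$. There is $T$ with $u\in E([T,\infty))$. Unless $u$ vanishes for all large $t$, we have $y>0$ on $[T,\infty)$, and:

(i) the function $b=\|B(u,u)\|/y$ satisfies $\int_t^\infty b\le Cy(t)$ for $t\ge T$;

(ii) there is a continuous nonincreasing $\kappa:[T,\infty)\to(0,\infty)$ such that $y(t)\simeq\exp(-\int_T^t\kappa)$.

*Proof.* We have $y\to0$ and $\nabla u\in L^2_tL^2_x$. So we can choose a time $T$ from which the energy inequality holds and at which $\|u(T)\|_V$ is as small as we wish. By (2.4) and weak–strong uniqueness, $u\in E([T,\infty))$ and $\|u(t)\|_V\le\varepsilon_0$ for $t\ge T$. Applying (2.4) from time $t$ gives
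$$m(t):=\int_t^\infty\|u\|_\infty^2\,ds\le C\|u(t)\|_V^2\qquad(t\ge T).\tag{2.6}$$

If $y$ vanishes at some $t\ge T$, it vanishes afterwards. Suppose it does not. Put $v=u/y$ and $\Lambda=\|\nabla v\|^2>0$. Then
$$y'=-\Lambda y,\qquad v'=-(A-\Lambda)v-B(u,u)/y,\qquad\langle v,v'\rangle=0 .$$
Also $b\le\|u\|_\infty\Lambda^{1/2}$ by (2.1). The function $\Lambda$ is locally absolutely continuous. With $d=\|(A-\Lambda)v\|$, almost everywhere
$$\Lambda'=2\langle(A-\Lambda)v,v'\rangle\le-2d^2+2db\le\tfrac12b^2\le\|u\|_\infty^2\Lambda .$$
Therefore $\kappa=\Lambda e^{m}$ is continuous and nonincreasing.

In particular $\Lambda$ is bounded, so (2.6) gives $m\le Cy^2$. Hence
$$0\le\kappa-\Lambda\le C\Lambda m\le C\Lambda y^2=C\|\nabla u\|^2\in L^1(T,\infty).$$
Since $y(t)=y(T)\exp(-\int_T^t\Lambda)$, this proves (ii).

By (2.5) we have $\int_t^\infty\|u\|_\infty^2/y\le Cy(t)$. Also $\int_t^\infty\Lambda y=y(t)$. The Cauchy–Schwarz inequality now gives (i). ∎

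For $n=2,3$ we have $H^2\subset L^\infty$. So, by Lemma 1, $\mathcal R$ is then exactly the set of $H^1$ data whose usual strong solution is global.

## 3. Proof of Theorem 1 and Corollary 1

The symbol of $K_s$ is bounded by $e$ and supported in $|\xi|^2\le(L+s)^{-1}$. By (2.2),
$$\|K_sB(g,h)\|_V\le CL^{-\sigma_*}\|g\|\|h\|,\qquad\|e^{-tA}K_sB(g,h)\|\le Ct^{-\sigma_*}\|g\|\|h\|.\tag{3.1}$$

### 3.1. Part (a)

Take $T$, $y$ and $b$ from Lemma 1. If $u$ vanishes for large times, take $T$ so large that $u=0$ on $[T,\infty)$, and put $b=0$. In both cases $T$ may be increased freely.

The integral (1.3) converges absolutely on $[0,T]$ by (3.1). It converges absolutely on $[T,\infty)$ because $\|K_sB(u,u)\|\le e\,b(s)y(s)$.

Duhamel's formula gives
$$u(t)-e^{-tA}u^\sharp=-\int_0^\infty\Gamma_{t,s}(D)B(u,u)(s)\,ds,$$
where
$$\Gamma_{t,s}(\xi)=e^{-(t-s)|\xi|^2}\Big(\mathbf 1_{\{s<t\}}-\chi\big((L+s)|\xi|^2\big)\Big).$$
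For $s<t$ this symbol is supported in $|\xi|^2\ge\frac1{2(L+s)}$. For $s\ge t$ it is supported in $|\xi|^2\le\frac1{L+s}$. In both cases,
$$|\Gamma_{t,s}|\le e^{1-r/2},\qquad r=r(t,s)=\frac{L+t}{L+s}.$$
For $s\le T$ and $t\ge T+1$ we also have
$$|\Gamma_{t,s}(\xi)|\le e^{-|\xi|^2}\exp\Big(-\frac{t-T-1}{2(L+T)}\Big).$$
Using (2.2) on $[0,T]$, we obtain constants $C_T,c_T>0$ such that
$$\|u(t)-e^{-tA}u^\sharp\|\le C_Te^{-c_Tt}+\int_T^\infty e^{1-r/2}\,b(s)y(s)\,ds\qquad(t\ge T+1).\tag{3.2}$$

Let $\phi$ be doubling. There are $C$ and $N$ such that $\phi(s)\le Cr^N\phi(t)$ for $s\le t$, while $\phi(s)\le\phi(t)$ for $s\ge t$. Consequently $e^{-ct}=o(\phi(t))$ for every $c>0$. Moreover there is $C_\phi\ge e$, independent of $T$, such that
$$e^{1-r/2}\big(\phi(s)+\epsilon\big)\le C_\phi\big(\phi(t)+\epsilon\big)\qquad\text{for all }s,t,\epsilon\ge0.\tag{3.3}$$

Suppose that $y\lesssim\phi$. After division by $\phi(t)$, the integrand in (3.2) is bounded by $Cb(s)$, which is integrable. For each fixed $s$ it tends to $0$ as $t\to\infty$. By dominated convergence, $\|u(t)-e^{-tA}u^\sharp\|=o(\phi(t))$. In particular $\|e^{-tA}u^\sharp\|\lesssim\phi(t)$.

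Conversely, suppose that $\|e^{-tA}u^\sharp\|\lesssim\phi(t)$. Increase $T$ so that $C_\phi\int_T^\infty b\le\frac12$. For $\epsilon>0$, the number
$$N_\epsilon=\sup_{t\ge T}\frac{y(t)}{\phi(t)+\epsilon}$$
is finite. By (3.2), (3.3) and the boundedness of $y/\phi$ on $[T,T+1]$, we have $N_\epsilon\le C+\frac12N_\epsilon$, with $C$ independent of $\epsilon$. Letting $\epsilon\to0$ gives $y\lesssim\phi$.

It follows that $y\simeq\phi$ if and only if $\|e^{-tA}u^\sharp\|\simeq\phi$. Taking $\phi=(1+t)^{-\sigma}$ and using (1.1) proves (1.4). ∎

### 3.2. Part (b)

The map
$$\Psi(u_0,u)=u-e^{-tA}u_0+\mathcal JB(u,u)$$
is a continuous polynomial from $V\times E$ to $E$. Let $\bar u\in E$ be the solution with datum $\bar u_0$. The derivative of $\Psi$ in $u$ at $(\bar u_0,\bar u)$ is $I+\mathcal J\mathcal B$, where $\mathcal Bw=B(\bar u,w)+B(w,\bar u)$.

This derivative is invertible. Indeed, with $w=z+w_1$, the equation $w+\mathcal J\mathcal Bw=z$ becomes
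$$w_1'+Aw_1+\mathcal Bw_1=-\mathcal Bz\in L^1(0,\infty;V),\qquad w_1(0)=0 .$$
Split $[0,\infty)$ into finitely many intervals $I$ on which $\|[\bar u]\|_{L^2(I)}$ is small. By (2.1), the equation is uniquely solvable by contraction in $E(I)$ on each interval in turn.

By the analytic implicit function theorem, $\mathcal R$ is open and $u_0\mapsto u\in E$ is analytic. The bilinear map $(u,v)\mapsto\int_0^\infty K_sB(u,v)\,ds$ is bounded from $E\times E$ to $V$, so $\mathcal S_L$ is analytic.

Let $w$ be the derivative of the solution at $\bar u_0$ in the direction $w_0$, so that $\|w\|_E\le C\|w_0\|_V$. For any $T>0$, use (3.1) on $[0,T]$ and (2.1) on $[T,\infty)$:
$$\|D\mathcal S_L(\bar u_0)w_0-w_0\|_V\le\int_0^\infty\|K_s\mathcal Bw\|_V\,ds\le C\Big(TL^{-\sigma_*}+\big\|[\bar u]\big\|_{L^2(T,\infty)}\Big)\|w_0\|_V .$$
Here $C$ depends on $\bar u$, but not on $T$ or $L$. Choose $T$ large and then $L$ large, so that the right side is at most $\frac12\|w_0\|_V$. The inverse function theorem completes the proof. ∎

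The density statement after Theorem 1 follows because $\mathcal D_\sigma\cap V$ is dense in $V$: one can modify $\hat f$ on an arbitrarily small ball.

### 3.3. The range $\sigma\le\sigma_*$

Let $\sigma<\sigma_*$, and suppose that $u_0$ or $u^\sharp$ belongs to $\mathcal D_\sigma$. Then $y\lesssim t^{-\sigma}$, by Wiegner's theorem or by Theorem 1. By (3.1) and Lemma 1(i), for large $t$,
$$\|e^{-tA}(u_0-u^\sharp)\|\le Ct^{-\sigma_*}\int_0^ty^2+Cy(t)^2=o(t^{-\sigma}).$$
The last step uses $\sigma<\sigma_*$ and $\sigma_*\ge1$. By (1.1), both $u_0$ and $u^\sharp$ belong to $\mathcal D_\sigma$. Thus (1.4) contains (1.2).

*Proof of Corollary 1.* Either side of the equivalence implies $y\lesssim t^{-\sigma_*}$; for the condition on $u_0$ this is Wiegner's theorem. So we may assume $y\in L^2(0,\infty)$. We have
$$\widehat{u^\sharp}(\xi)=\hat u_0(\xi)-i\mathbb P(\xi)\Big(\int_0^\infty e^{s|\xi|^2}\chi\big((L+s)|\xi|^2\big)\,\widehat{u\otimes u}(s,\xi)\,ds\Big)\xi .$$
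The integrand is bounded by $e\,y(s)^2$, so the integral tends to $M$ as $\xi\to0$. Hence
$$\widehat{u^\sharp}=\hat u_0-i\mathbb P(\xi)M\xi+o(|\xi|).$$
Since $4\sigma_*=n+2$ and $\int_{|\xi|\le\rho}|\xi|^2=c\rho^{n+2}$, the two stated conditions together are equivalent to $u^\sharp\in\mathcal D_{\sigma_*}$. Now apply (1.4). ∎

## 4. Proof of Theorem 2 and Corollary 2

### 4.1. A moving spectral cut

Let $\kappa:[T,\infty)\to(0,\infty)$ be continuous and nonincreasing. Put
$$Y(t)=\exp\Big(-\int_T^t\kappa\Big),\qquad P_s=\mathbf 1_{[0,\kappa(s)]}(A),$$
and, for $s,t\ge T$,
$$G(t,s)=\begin{cases}e^{-(t-s)A}(I-P_s),&s\le t,\\-e^{(s-t)A}P_s,&s>t.\end{cases}$$

**Lemma 2.** Let $\mathcal H$ be $H$ or $V$.

(i) For $g\in\mathcal H$ we have $\|G(t,s)g\|_{\mathcal H}\le\frac{Y(t)}{Y(s)}\|g\|_{\mathcal H}$. For fixed $s$ and $g$, $\|G(t,s)g\|_{\mathcal H}=o(Y(t))$.

(ii) Suppose $\|F\|_Z:=\int_T^\infty\|F(s)\|_{\mathcal H}\,Y(s)^{-1}ds<\infty$, and put $\mathcal GF(t)=\int_T^\infty G(t,s)F(s)\,ds$. Then $\|\mathcal GF(t)\|_{\mathcal H}=o(Y(t))$, and
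$$\mathcal GF(t)=e^{-(t-T)A}\mathcal GF(T)+\int_T^te^{-(t-s)A}F(s)\,ds.\tag{4.1}$$

*Proof.* For either order of $s$ and $t$, the symbol of $G(t,s)$ is bounded by $e^{-(t-s)\kappa(s)}$. Since $\kappa$ is nonincreasing, $\int_s^t\kappa\le(t-s)\kappa(s)$, again for either order. Thus
$$e^{-(t-s)\kappa(s)}\le Y(t)/Y(s),$$
which gives the bound in (i). For $t\ge s$ it also gives
$$\frac{\|G(t,s)g\|_{\mathcal H}}{Y(t)}\le\frac{\|e^{-(t-s)(A-\kappa(s))}(I-P_s)g\|_{\mathcal H}}{Y(s)} .$$
The right side tends to $0$, by dominated convergence on $\{|\xi|^2>\kappa(s)\}$. This proves (i).

The first claim of (ii) follows from (i) and dominated convergence in $s$. Identity (4.1) follows from
$$G(t,s)=\mathbf 1_{\{s\le t\}}e^{-(t-s)A}-e^{(s-t)A}P_s.\qquad∎$$

### 4.2. Part (a)

Assume that $u$ does not vanish for large times. Take $T$ and $\kappa$ from Lemma 1, so that $y\simeq Y$. Apply Lemma 2 with $\mathcal H=H$ and $F=-B(u,u)$. This is allowed because $\|F\|_Z\le C\int_T^\infty b<\infty$.

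By (4.1) and Duhamel's formula,
$$u(t)=e^{-(t-T)A}g+\mathcal GF(t),\qquad g=u(T)-\mathcal GF(T).$$
Put $f=e^{TA}P_Tg\in H$. Then
$$u(t)-e^{-tA}f=G(t,T)g+\mathcal GF(t).$$
By Lemma 2, the norm of the right side is $o(Y(t))=o(\|u(t)\|)$. ∎

### 4.3. Part (b)

*Reduction to small $f$.* Let $\lambda_0$ be the minimum of $|\xi|^2$ on the support of $\hat f$. For $\delta>0$ put $f_\delta=\mathbf 1_{[0,\lambda_0+\delta]}(A)f\ne0$. Spheres have measure zero, so $\|f_\delta\|_V\to0$ as $\delta\to0$. Moreover,
$$\|e^{-tA}(f-f_\delta)\|\le e^{-(\lambda_0+\delta)t}\|f\|,\qquad\|e^{-tA}f_\delta\|\ge e^{-(\lambda_0+\delta/2)t}\|f_{\delta/2}\| .$$
So it suffices to treat $f_\delta$. We may therefore assume that $\hat f$ has compact support and that $\|f\|_V$ is smaller than any given constant depending only on $n$ and $\varepsilon$.

*The fixed point.* Put $h(t)=e^{-tA}f$ and $Y=\|h\|_V/\|f\|_V\le1$. The function $Y^2$ is the Laplace transform of a compactly supported probability measure with no mass at $0$. It is therefore smooth, strictly decreasing and log-convex. Hence $\kappa=-Y'/Y$ is positive, continuous and nonincreasing.

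We use Lemma 2 with this $\kappa$, with $T=0$ and $\mathcal H=V$. Let $X\subset E$ be the Banach space defined by the norm
$$\|u\|_X=\sup_{t\ge0}\frac{\|u(t)\|_V}{Y(t)}+\Big(\int_0^\infty\frac{[u(t)]^2}{Y(t)}\,dt\Big)^{1/2}.$$
We claim that
$$\|h\|_X\le C\|f\|_V,\qquad\|\mathcal GF\|_X\le C\|F\|_Z,\qquad\|B(u,v)\|_Z\le C\|u\|_X\|v\|_X,\tag{4.2}$$
where $C$ depends only on $n$, and in particular not on $Y$.

The third bound follows from (2.1) and Cauchy–Schwarz. For the other two, let $g$ solve the heat equation on $[t_0,t_1)\subset[0,\infty)$, with $\|g\|_V\le\alpha Y$ there. By (2.3), $\int_t^{t_1}[g]^2\le C\alpha^2Y(t)^2$. Then (2.5) gives
$$\int_{t_0}^{t_1}\frac{[g]^2}{Y}\le C\alpha^2 .$$
Taking $g=h$ proves the first bound in (4.2). Next take $g(t)=G(t,s)F(s)$, separately on $[0,s)$ and on $[s,\infty)$. By Lemma 2(i) we may use $\alpha=\|F(s)\|_V/Y(s)$. Minkowski's inequality in $s$ then proves the second bound. Continuity of $\mathcal GF$ in time follows from (4.1).

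For small $\|f\|_V$, (4.2) and contraction give $u\in X$ with
$$u=h-\mathcal GB(u,u),\qquad\|u\|_X\le C\|f\|_V .$$
By (4.1), $u$ is a solution of (NS) in $E$. Its datum is
$$u_0=f+\int_0^\infty e^{sA}P_sB(u,u)\,ds .$$
It satisfies $\|u_0\|_V\le C\|f\|_V<\varepsilon$, and $\hat u_0$ has compact support because $\kappa\le\kappa(0)$.

By Lemma 2(ii), $\|u-h\|_V=o(Y)$. Since $\hat f$ has compact support, $Y\simeq\|h\|$. Thus $\|u-h\|=o(\|h\|)$, which is equivalent to (1.5). ∎

*Proof of Corollary 2.* In polar coordinates,
$$\|e^{-tA}f\|^2=\int_0^\infty e^{-2t\lambda}g(\lambda)\,d\lambda\quad\text{with }0\le g\in L^1 .$$
Every such $g$ arises from some $f\in H$: take $\hat f=i\,\omega(|\xi|)(-\xi_2,\xi_1,0,\dots,0)$ with a suitable real function $\omega$. Now apply both parts of Theorem 2. ∎

The examples after Corollary 2 come from gamma densities, their mixtures and translates, and the one-sided stable densities. The rate $e^{-at}$ is impossible because $\int e^{2t(a-\lambda)}g\,d\lambda$ tends to $0$ if $g=0$ almost everywhere on $(0,a)$, and to $\infty$ otherwise.

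## 5. Proof of Theorem 3

In this section $L=1$. Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $W_p$ be the space of continuous functions, with real scalar, vector or matrix values, such that
$$\|g\|_{(p)}=\sup_x\langle x\rangle^p|g(x)|<\infty .$$
We show that the low frequencies of $u_0$ and of $u^\sharp$ can be prescribed independently.

**Proposition 3.** Let $n<q\le n+\frac12$. There is $\delta_0>0$ with the following property. For all symmetric matrix fields $R_0,R_1\in W_q$ of norm at most $\delta_0$, there is $u_0\in\mathcal R$ such that
$$\hat u_0=i\mathbb P(\xi)\hat R_0(\xi)\xi\quad\text{and}\quad\widehat{u^\sharp}=i\mathbb P(\xi)\hat R_1(\xi)\xi\qquad\text{on }\{|\xi|^2\le\tfrac12\}.$$

*Proof.* Put $p=q/2\in(n/2,n)$ and $\beta=(n+1-p)/2\ge7/8$. Note that $W_q\subset L^1$ and $W_p\subset L^2$. Let $\mathcal X$ be the space of continuous fields on $[0,\infty)\times\mathbb R^n$ with
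$$\|u\|_{\mathcal X}=\sup_{t\ge0}(1+t)^\beta\|u(t)\|_{(p)}<\infty .$$

**Step 1: weighted estimates.** Let $\|R\|_{(q)}\le1$. The bound on $O_t$ gives
$$|O_t*R(x)|\le Ct^{-1/2}\min\{1,\ t^{-n/2},\ |x|^{-n}\}.$$
The first two bounds follow from Young's inequality. For the third, split $\int O_t(x-x')R(x')\,dx'$ at $|x'|=|x|/2$. Therefore
$$\|e^{-tA}\mathbb P\operatorname{div}R\|_{(p)}\le Ct^{-1/2}(1+t)^{1/2-\beta}\|R\|_{(q)}.\tag{5.1}$$
We have $\|u\otimes v\|_{(q)}\le\|u\|_{(p)}\|v\|_{(p)}$. Since $\beta>\frac12$,
$$\int_0^t(t-s)^{-1/2}(1+t-s)^{1/2-\beta}(1+s)^{-2\beta}ds\le C(1+t)^{-\beta}.$$
Hence $(u,v)\mapsto\mathcal JB(u,v)$, with $B$ written in divergence form, is bounded from $\mathcal X\times\mathcal X$ to $\mathcal X$.

Write $K_0=e^{-A}\big(e^A\chi(A)\big)$. The second factor has a Schwartz kernel, so (5.1) at time $t+1$ gives
$$\|e^{-tA}\mathbb P\operatorname{div}K_0R\|_{\mathcal X}\le C\|R\|_{(q)}.\tag{5.2}$$

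In the variable $\zeta=\sqrt{1+s}\,\xi$, the symbols of the operators $K_s$ form a bounded family in $C_c^\infty$. So the kernel $k_s$ of $K_s$ satisfies $\|k_s\|_{L^1}\le C$ and $\|k_s\|_{(q)}\le C(1+s)^{(q-n)/2}$. We also have
$$\|k*R\|_{(q)}\le C\big(\|k\|_{L^1}\|R\|_{(q)}+\|k\|_{(q)}\|R\|_{L^1}\big).$$
It follows that, as operators on $W_q$,
$$\|K_s\|\le C(1+s)^{1/4},\qquad\|K_s-K_0\|\le Cs.\tag{5.3}$$
For $s\le1$, the second bound uses the smooth dependence of the symbol on $s$. For $s\ge1$ it follows from the first.

Since $2\beta-\frac14>1$, the bilinear map
$$\mathcal Q(u,v)=\int_0^\infty K_s(u\otimes v)(s)\,ds$$
is bounded from $\mathcal X\times\mathcal X$ to $W_q$. For a solution $u\in E\cap\mathcal X$,
$$u^\sharp=u_0-\mathbb P\operatorname{div}\mathcal Q(u,u).\tag{5.4}$$

**Step 2: oscillating data.** Let $(\mathbf e_i)$ be the standard basis. Let $(e_k)$ list the unit vectors $\mathbf e_i$ and $(\mathbf e_i\pm\mathbf e_j)/\sqrt2$, $i<j$. Then $\sum_ke_k\otimes e_k=nI$. The matrices $e_k\otimes e_k$ span the symmetric matrices, so there are linear forms $\ell_k$ with
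$$S=\sum_k\ell_k(S)\,e_k\otimes e_k\qquad\text{for every symmetric }S .$$
Choose pairwise non-parallel unit vectors $\theta_k$ with $\theta_k\perp e_k$.

Let $c=(c_k)$ be a family of scalar functions in $W_p$ with Fourier support in $\{|\xi|\le3\}$. For large $\lambda$ put
$$h_\lambda c\,(s)=2\lambda\,e^{-sA}\,\mathbb P\sum_kc_k(x)\cos(\lambda\theta_k\cdot x)\,e_k .$$
At the frequency $\pm\lambda\theta_k+\zeta$, the symbol of $e^{-sA}\mathbb P$, applied to $e_k$, equals
$$e^{-\lambda^2s|\pm\theta_k+\zeta/\lambda|^2}\,\mathbb P(\pm\theta_k+\zeta/\lambda)\,e_k .$$
On $\{|\zeta|\le4\}$ this differs from $e^{-\lambda^2s}e_k$ by $O(\lambda^{-1}e^{-\lambda^2s/2})$, in every $C^N$ norm in $\zeta$.

Multiply the difference by a smooth cutoff that is supported in this ball and equals $1$ on $\{|\zeta|\le3\}$. The resulting multiplier has a kernel of size $O(\lambda^{-1}e^{-\lambda^2s/2})$ in $L^1(\langle x\rangle^pdx)$, so it obeys the same bound as an operator on $W_p$. Thus
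$$h_\lambda c\,(s)=2\lambda e^{-\lambda^2s}\sum_kc_k\cos(\lambda\theta_k\cdot x)\,e_k+\varrho(s),\qquad\|\varrho(s)\|_{(p)}\le Ce^{-\lambda^2s/2}\|c\|_{(p)}.\tag{5.5}$$
In particular $\|h_\lambda c\|_{\mathcal X}\le C\lambda\|c\|_{(p)}$.

Insert (5.5) into $\mathcal Q(h_\lambda c,h_\lambda c')$. By (5.3), the terms containing a remainder contribute $O(\lambda^{-1})\|c\|_{(p)}\|c'\|_{(p)}$ in $W_q$.

Now consider the product of the main terms. Each $c_kc'_l$ has Fourier support in $\{|\xi|\le6\}$, and $\theta_k\pm\theta_l\ne0$ for $k\ne l$. So for large $\lambda$, $K_s$ annihilates everything except the terms coming from the constant $\frac12$ in $\cos^2(\lambda\theta_k\cdot x)$. By (5.3),
$$\int_0^\infty2\lambda^2e^{-2\lambda^2s}K_s\,ds=K_0+O(\lambda^{-2})$$
as operators on $W_q$. We conclude that
$$\mathcal Q(h_\lambda c,h_\lambda c')=K_0\sum_kc_kc_k'\,e_k\otimes e_k+\mathcal E_\lambda(c,c'),\tag{5.6}$$
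where $\mathcal E_\lambda$ is bilinear and $\|\mathcal E_\lambda(c,c')\|_{(q)}\le C\lambda^{-1}\|c\|_{(p)}\|c'\|_{(p)}$.

**Step 3: the amplitudes.** Take a nonzero Schwartz function $\psi\ge0$ with $\hat\psi$ supported in $\{|\xi|\le1\}$, and put $a=\psi*\langle x\rangle^{-p}$. Then
$$C^{-1}\langle x\rangle^{-p}\le a\le C\langle x\rangle^{-p}.$$
Take a real even Schwartz function $\varphi$ with $\hat\varphi=1$ on $\{|\xi|\le2\}$ and $\hat\varphi=0$ outside $\{|\xi|\le3\}$. Both $\hat a$ and the symbol of $K_0$ are supported in the unit ball. Hence
$$K_0\big(a\,(\varphi*g)\big)=K_0(ag)\qquad(g\in L^2).$$

For a symmetric matrix field $S\in W_q$, define
$$c_k(S)=a+\tfrac12\,\varphi*\big(\ell_k(S)/a\big).$$
This is a continuous affine map from $W_q$ to $W_p$, and $c_k(S)$ has Fourier support in $\{|\xi|\le3\}$. Expanding the square gives
$$K_0\sum_kc_k(S)^2\,e_k\otimes e_k=nK_0(a^2)I+K_0S+\mathcal N(S),\tag{5.7}$$
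where $\mathcal N$ is a bounded quadratic map on $W_q$, independent of $\lambda$.

**Step 4: the fixed point.** Let $\delta,\eta\in(0,1)$, and suppose that $\|R_0\|_{(q)},\|R_1\|_{(q)}\le\delta_0:=\eta^2\delta/4$. For symmetric $S$ with $\|S\|_{(q)}\le\delta$, put
$$u_0=\eta\,\big(h_\lambda c(S)\big)(0)+\mathbb P\operatorname{div}K_0R_0 .$$
This field is divergence-free and has compact Fourier support. By (5.2) and (5.5),
$$\|u_0\|_V+\|e^{-tA}u_0\|_{\mathcal X}\le C_\lambda\eta .$$
If $\eta$ is small in terms of $\lambda$, the Picard iteration for (NS) converges in both $E$ and $\mathcal X$. The resulting map $S\mapsto u\in\mathcal X$ has size and Lipschitz constant at most $C_\lambda\eta$. From $u=e^{-tA}u_0-\mathcal JB(u,u)$ and (5.2) we then get
$$u=\eta\,h_\lambda c(S)+\eta^2z(S),$$
where $z$, as a map into $\mathcal X$, has size and Lipschitz constant at most $C_\lambda$.

By (5.6) and (5.7),
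$$\eta^{-2}\mathcal Q(u,u)=nK_0(a^2)I+K_0S+\mathcal E(S).\tag{5.8}$$
The field $\mathcal E(S)$ is symmetric, because the other terms are. On the ball $\|S\|_{(q)}\le\delta$,
$$\|\mathcal E(S)\|_{(q)}\le C\delta^2+C\lambda^{-1}+C_\lambda\eta,\qquad\operatorname{Lip}\mathcal E\le C\delta+C\lambda^{-1}+C_\lambda\eta .$$
These bounds are uniform in $R_0$. Choose $\delta$ small, then $\lambda$ large, then $\eta$ small, so that they are at most $\delta/2$ and $1/2$ respectively. This fixes $\delta_0$.

The map $S\mapsto\eta^{-2}(R_0-R_1)-\mathcal E(S)$ is now a contraction of the ball. Let $S$ be its fixed point.

On $\{|\xi|^2\le\frac12\}$, the symbol of $K_0$ equals $1$ and the Fourier transform of $h_\lambda c(S)$ vanishes. This gives the formula for $\hat u_0$. By (5.8), on the same set, the Fourier transform of $\mathcal Q(u,u)$ equals that of $n\eta^2a^2I+R_0-R_1$. Since $\mathbb P\operatorname{div}(a^2I)=0$, formula (5.4) gives the formula for $\widehat{u^\sharp}$. ∎

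*Proof of Theorem 3.* If $\min(\sigma,\tau)<\sigma_*$, then (1.1) and (1.2) force $\sigma=\tau$. If $\sigma=\tau<\sigma_*$, any $u_0\in\mathcal D_\sigma$ gives an example.

It remains to construct examples with $\sigma,\tau\ge\sigma_*$. Fix a symmetric matrix $M_0$ that is not a multiple of $I$. For $\nu\ge\sigma_*$, put $\gamma=2(\nu-\sigma_*)$ and define $R^\nu$ by
$$\widehat{R^\nu}(\xi)=|\xi|^\gamma\hat\varphi(\xi)M_0 .$$
If $\gamma=0$, then $R^\nu$ is a Schwartz function. If $\gamma>0$, a dyadic decomposition in $\xi$ gives $|R^\nu(x)|\le C\langle x\rangle^{-n-\gamma}$.

The field $\mathbb P(\xi)M_0\xi$ is homogeneous of degree one and not identically zero. So for small $\rho$,
$$\int_{|\xi|\le\rho}|\mathbb P(\xi)\widehat{R^\nu}(\xi)\xi|^2\,d\xi=c\,\rho^{n+2+2\gamma}=c\,\rho^{4\nu},\qquad c>0 .$$

Choose $q\in(n,n+\frac12]$ such that $R^\sigma,R^\tau\in W_q$. Apply Proposition 3 with $R_0=\epsilon R^\tau$ and $R_1=\epsilon R^\sigma$, for a small $\epsilon>0$. Then $u_0\in\mathcal D_\tau$ and $u^\sharp\in\mathcal D_\sigma$. By (1.1) and (1.4), $\|e^{-tA}u_0\|\simeq t^{-\tau}$ and $\|u(t)\|\simeq t^{-\sigma}$. Taking $R_0=0$ instead proves the last assertion. ∎
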